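\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[parfill]{parskip}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{{\mathbb{S}^N}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dhs}{{\dot{H}^s(\mathbb{R}^N)}}

\begin{document}

\title[A short proof of the sharp extinction rate]{A short proof of the sharp extinction rate for critical fast diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<s\leq 1$ and $N>2s$. König and Yu determined the sharp rate, in a weighted energy norm, at which positive solutions of $\partial_t u+(-\Delta)^s(u^{\frac{N-2s}{N+2s}})=0$ on $\R^N$ approach their extinction profile. We give a short proof of their theorem for the full range of parameters, including the endpoint exponent. It rests on one elementary differential inequality for the difference of two solutions. The unstable and neutral modes of the linearized operator are removed together, by subtracting an explicit solution that has the same low modes at a single late time. Neither a gradient inequality nor a quantitative uniform bound on the relative error is needed.
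\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Critical fast diffusion on $\R^N$}
Fix $s\in(0,1]$ and $N>2s$, and put $p=\frac1m=\frac{N+2s}{N-2s}$. We consider nonnegative solutions of the Cauchy problem
\begin{equation}\label{fde}
\partial_t u+(-\Delta)^s(u^m)=0\quad\text{on }(0,\infty)\times\R^N,\qquad u(0,\cdot)=u_0,
\end{equation}
as constructed in \cite{BeCr} for $s=1$ and in \cite{PQRV} for $s<1$. If $s=1$, we assume that
\begin{equation}\label{data local}
0\leq u_0\in C(\R^N),\qquad u_0\not\equiv0,\qquad \sup_{x\in\R^N}(1+|x|^{N+2})u_0(x)<\infty.
\end{equation}
If $s<1$, we assume that
\begin{equation}\label{data nonlocal}
\begin{aligned}
&0<u_0\in C^2(\R^N),\text{ and }|x|^{2s-N}u_0^m(x/|x|^2)\\
&\text{has a positive $C^2$ extension across $x=0$.}
\end{aligned}
\end{equation}
Such solutions vanish at a finite time $T_*>0$. Their shape near that time is described by the Aubin--Talenti bubbles
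\[
U[z,\lambda](x)=c_{N,s}\left(\frac{\lambda}{1+\lambda^2|x-z|^2}\right)^{\frac{N-2s}{2}},\qquad z\in\R^N,\ \lambda>0,
\]
with $c_{N,s}>0$ chosen so that $(-\Delta)^sU[z,\lambda]=U[z,\lambda]^p$. Each bubble and each $T>0$ give a separable solution
\begin{equation}\label{profiles}
U_{T,z,\lambda}(t,x)=\left(\tfrac{p-1}{p}(T-t)\right)^{\frac p{p-1}}U[z,\lambda](x)^p,\qquad t<T.
\end{equation}
Del Pino and Sáez \cite{dPS} (for $s=1$) and Jin and Xiong \cite{JX} (for $s<1$) showed that, for suitable $z$ and $\lambda$,
\begin{equation}\label{asy}
\left\|\frac{u(t,\cdot)}{U_{T_*,z,\lambda}(t,\cdot)}-1\right\|_{L^\infty(\R^N)}\to0\qquad\text{as }t\to T_*^-.
\end{equation}
To discuss the speed of this convergence, one passes to the variables
\begin{equation}\label{rescaling}
u(t,x)=\left(\tfrac{p-1}{p}(T_*-t)\right)^{\frac p{p-1}}w(\tau,x)^p,\qquad T_*-t=T_*e^{-\frac{p-1}{p}\tau},
\end{equation}
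in which the equation reads
\begin{equation}\label{w equation}
\partial_\tau w^p+(-\Delta)^sw=w^p\qquad\text{on }(0,\infty)\times\R^N.
\end{equation}

The purpose of this note is to give a new proof of the main theorem of König and Yu \cite[Theorem 1.1]{KY}.

\begin{theorem}\label{main}
Let $u$ solve \eqref{fde}, where $u_0$ obeys \eqref{data local} if $s=1$ and \eqref{data nonlocal} if $s<1$. Let $T_*$, $z$, $\lambda$ be parameters for which \eqref{asy} holds, and define $w$ by \eqref{rescaling}. Then
\begin{equation}\label{w bound}
\|w(\tau,\cdot)-U[z,\lambda]\|_\dhs\lesssim\exp\left(-\frac{4s}{N-2s+2}\,\tau\right)\qquad\text{as }\tau\to\infty,
\end{equation}
and, equivalently,
\begin{equation}\label{u bound}
\left\|\left(\frac{u(t,\cdot)}{U_{T_*,z,\lambda}(t,\cdot)}-1\right)U[z,\lambda]\right\|_\dhs\lesssim(T_*-t)^{\frac{N+2s}{N-2s+2}}\qquad\text{as }t\to T_*^-.
\end{equation}
\end{theorem}

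\subsection{Earlier proofs and the present approach}
The exponent in \eqref{w bound} is the spectral gap of the linearization of \eqref{w equation}. That linearization also has one unstable and $N+1$ neutral modes, which any proof has to control. The closest earlier works are the following.
\begin{itemize}
\item Stability estimates for the bubbles give exponential convergence at a non-sharp rate; see Ciraolo, Figalli and Maggi \cite{CFM} and De Nitti and König \cite{DK}.
\item The proof in \cite{KY} extends Akagi's energy method \cite{Ak} for the theorem of Bonforte and Figalli \cite{BF} on bounded domains. A sharp gradient inequality is derived by expanding the energy around the bubble nearest to $w(\tau)$ at each time. The endpoint exponent then requires exponential decay of the relative error in $L^\infty$, which comes from uniform Lipschitz bounds and interpolation. Akagi, Ikoma and Maekawa \cite{AIM} recently developed a variant for degenerate profiles on bounded domains. It also combines a gradient inequality with a relative error estimate.
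\item For $s=1$ and bounded domains, Choi, McCann and Seis \cite{CMS} treat neutral modes by ODE lemmas of Merle--Zaag type and parabolic smoothing estimates. An abstract theorem on exponential convergence near manifolds of equilibria is due to Prüss, Simonett and Zacher \cite{PSZ}.
\end{itemize}

Our starting point is that the family \eqref{profiles}, \emph{with $T$ allowed to differ from $T_*$}, has exactly one parameter for each of the $N+2$ modes that do not decay. So at a late time $\sigma$, some member of the family has the same non-decaying modes as $w$. We apply a differential inequality for an indefinite quadratic form to the difference of these two solutions (Lemma \ref{lemma cone}). By construction, the boundary term at time $\sigma$ has a good sign, and letting $\sigma\to\infty$ gives half of the desired rate in an integrated sense. Since the nonlinearity is quadratic, this suffices to obtain the full rate for the spherical harmonics of degree at most two. The same inequality, used in the next spectral gap, controls all other modes.

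\begin{remarks}
\begin{enumerate}[(a)]
\item Inequalities like that of Lemma \ref{lemma cone} are known as cone conditions in the theory of inertial manifolds. Matching low modes at a final time is the usual way to prove exponential tracking in that theory. We borrow both ideas; see Mallet-Paret and Sell \cite{MS} and Zelik \cite[Section 2.7]{Ze}. Integrating finitely many modes against a quadratic remainder is also standard, compare \cite{CMS}. What we add is that the explicit family \eqref{profiles} can take the place of an inertial manifold, that uniform smallness alone gives the cone condition in $\dot H^s$ for our quasilinear equation, and that two cones yield the endpoint exponent without a smoothing estimate.
\item Apart from \eqref{asy}, the only property of the solution that we quote is its qualitative smoothness. It serves only to justify differentiation in time (see also Section \ref{subsec regularity}). In particular, convergence in $\dot H^s$ need not be known beforehand.
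\end{enumerate}
\end{remarks}

Section \ref{section linear} transfers the problem to the sphere and recalls the relevant spectrum. Section \ref{section proof} contains the proof of Theorem \ref{main}.

\textit{Notation.} The symbol $\lesssim$ denotes an inequality up to a constant factor which may depend on the solution but not on time. We abbreviate $w(\tau)=w(\tau,\cdot)$, and similarly for other functions.

\section{The linearized operator on the sphere}\label{section linear}

Let $U=U[0,1]$. We identify functions on $\R^N$ with functions on $\Sph$ through the stereographic map
\[
x\mapsto\omega=\left(\frac{2x}{1+|x|^2},\frac{1-|x|^2}{1+|x|^2}\right).
\]
The sphere is given the measure $U^{p+1}\diff x$, which is a constant multiple of the surface measure. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Sph)$, and $P_\ell$ for the orthogonal projection onto the spherical harmonics of degree $\ell$. Define
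\[
A=\sum_{\ell\geq0}\mu_\ell P_\ell,\qquad \mu_\ell=\prod_{j=0}^{\ell-1}\frac{N+2s+2j}{N-2s+2j}.
\]
Thus $\mu_0=1$, $\mu_1=p$, and $\mu_\ell$ increases strictly to infinity. In particular, $A1=1$ and $\|\phi\|^2\leq\langle\phi,A\phi\rangle\leq\|A\phi\|^2$.

\begin{proposition}\label{prop sphere}
Let $\phi\in C^\infty(\Sph)$.
\begin{enumerate}[(i)]
\item One has $(-\Delta)^s(U\phi)=U^pA\phi$, and hence $\|U\phi\|_\dhs^2=\langle\phi,A\phi\rangle$.
\item Let $F$ be smooth on an interval containing $0$ and the range of $\phi$, with $F(0)=0$ and $|F'|\leq L$. Then $\|UF(\phi)\|_\dhs\leq L\|U\phi\|_\dhs$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is the classical conformal covariance of $(-\Delta)^s$. Indeed, $A$ is the conformal fractional Laplacian of $\Sph$, whose eigenvalues are $\Gamma(\ell+\frac N2+s)/\Gamma(\ell+\frac N2-s)$, divided by its lowest eigenvalue. See \cite[Section 1]{JX} or \cite[eq.~(25)]{Fr}.

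For (ii), testing $(-\Delta)^sU=U^p$ with $U\phi^2$ gives the usual ground state representation
\[
\|U\phi\|_\dhs^2=\|\phi\|^2+c\iint_{\R^N\times\R^N}U(x)U(y)\frac{|\phi(x)-\phi(y)|^2}{|x-y|^{N+2s}}\diff x\diff y
\]
with $c=c(N,s)>0$. For $s=1$ the last term is replaced by $\int_{\R^N}U^2|\nabla\phi|^2\diff x$. Passing from $\phi$ to $F(\phi)$ multiplies each term on the right by at most $L^2$.
\end{proof}

By (i), $w$ solves \eqref{w equation} if and only if $v=w/U$ solves
\begin{equation}\label{v equation}
\partial_\tau v^p+Av=v^p\qquad\text{on }\Sph.
\end{equation}
The linearization at the constant solution $1$ is $\partial_\tau h+Kh=0$, where $K=\frac1pA-1$. The eigenvalues $\kappa_\ell=\frac{\mu_\ell}{p}-1$ of $K$ satisfy
\begin{equation}\label{eigenvalues}
\kappa_0<\kappa_1=0<\kappa_2=\frac{4s}{N-2s+2}<\kappa_3<\dots.
\end{equation}
From now on we write $\kappa=\kappa_2$.

\begin{remark}[Sharpness of the exponent]
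If $Y$ is a spherical harmonic of degree two, then $e^{-\kappa\tau}Y$ solves the linearized equation. This is the sense in which the exponent in \eqref{w bound} is called sharp, both here and in \cite{KY}.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{section proof}

The change of $w$ into $\lambda^{-\frac{N-2s}{2}}w(\tau,z+x/\lambda)$ preserves \eqref{w equation} and the $\dot H^s$-norm, so we may suppose that $(z,\lambda)=(0,1)$ in \eqref{asy}. Set $v=w/U$ and $h=v-1$. Since $u/U_{T_*,0,1}=v^p$, assumption \eqref{asy} becomes
\begin{equation}\label{h to 0}
\|h(\tau)\|_{L^\infty(\Sph)}\to0\qquad\text{as }\tau\to\infty.
\end{equation}
For large $\tau$, the function $v$ is a smooth positive solution of \eqref{v equation} on the whole sphere; see \cite[proof of Proposition 5.1]{dPS} for $s=1$ and \cite[Theorem 5.1]{JX} for $s<1$. The latter reference assumes $N\geq2$, and Section \ref{subsec regularity} covers the case $N=1$.

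We first select the comparison solutions. They are the functions \eqref{profiles}, written in the present variables.

\begin{lemma}\label{lemma matching}
For every large $\sigma$ there is a smooth positive solution $V_\sigma$ of \eqref{v equation} on $[0,\sigma]\times\Sph$ such that
\begin{equation}\label{matching}
P_\ell V_\sigma(\sigma)=P_\ell v(\sigma)\qquad\text{for }\ell=0,1,
\end{equation}
and
\begin{equation}\label{V to 1}
\sup_{[0,\sigma]\times\Sph}\big(|V_\sigma-1|+|AV_\sigma-1|\big)\to0\qquad\text{as }\sigma\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
The function
\[
W_{z,\lambda}:=\frac{U[z,\lambda]}{U}=\left(\frac{1+\lambda^2|z|^2}{2\lambda}(1+\omega_{N+1})+\frac\lambda2(1-\omega_{N+1})-\lambda\sum_{i=1}^Nz_i\omega_i\right)^{-\frac{N-2s}{2}}
\]
is smooth in $(z,\lambda,\omega)$, and $AW_{z,\lambda}=W_{z,\lambda}^p$ by Proposition \ref{prop sphere}(i). At $(c,z,\lambda)=(1,0,1)$, the function $cW_{z,\lambda}$ equals $1$, and its derivatives with respect to the $N+2$ parameters are $1$ and $\frac{N-2s}{2}\omega_i$, $i=1,\dots,N+1$. These form a basis of the range of $P_0+P_1$. Since $(P_0+P_1)v(\sigma)\to1$ by \eqref{h to 0}, the inverse function theorem provides parameters $(c_\sigma,z_\sigma,\lambda_\sigma)\to(1,0,1)$ with
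\[
(P_0+P_1)(c_\sigma W_{z_\sigma,\lambda_\sigma})=(P_0+P_1)v(\sigma).
\]
For $\tau\leq\sigma$, put
\[
V_\sigma(\tau)=\theta(\tau)W_{z_\sigma,\lambda_\sigma},\qquad\theta(\tau)=\left(1+(c_\sigma^{p-1}-1)e^{\frac{p-1}{p}(\tau-\sigma)}\right)^{\frac1{p-1}}.
\]
Then $AV_\sigma=\theta W_{z_\sigma,\lambda_\sigma}^p$ and $(\theta^p)'+\theta=\theta^p$, so $V_\sigma$ solves \eqref{v equation}. We have \eqref{matching} because $\theta(\sigma)=c_\sigma$, and \eqref{V to 1} because $\theta(\tau)$ lies between $1$ and $c_\sigma$ for all $\tau\leq\sigma$.
\end{proof}

In the next two lemmas, $V$ is any smooth positive solution of \eqref{v equation} on a time interval $I$ on which $v$ is smooth, and
\[
\psi=v-V,\qquad d=|v-1|+|V-1|+|AV-1|.
\]
Note that $d$ involves no derivative of $v$.

\begin{lemma}\label{lemma difference}
There is $C_0=C_0(p)>0$ such that, if $d\leq\frac12$ on $I\times\Sph$, then
\begin{equation}\label{difference}
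\partial_\tau\psi+K\psi=R\qquad\text{with}\qquad|R|\leq C_0\,d\,\big(|A\psi|+|\psi|\big)\quad\text{pointwise}.
\end{equation}
\end{lemma}

\begin{proof}
Write \eqref{v equation} as $p\,\partial_\tau v=v-v^{1-p}Av$ and subtract the same equation for $V$. By the mean value theorem, $v^{1-p}-V^{1-p}=(1-p)\xi^{-p}\psi$ with $\xi$ between $v$ and $V$. Hence
\[
p\,\partial_\tau\psi+A\psi-p\psi=(1-v^{1-p})A\psi+(p-1)(\xi^{-p}AV-1)\psi.
\]
Both coefficients on the right are bounded in absolute value by a constant times $d$.
\end{proof}

For $k\geq1$ we introduce the indefinite quadratic form
\[
Q_k(\phi)=\sum_{\ell>k}\mu_\ell\|P_\ell\phi\|^2-\sum_{\ell\leq k}\mu_\ell\|P_\ell\phi\|^2.
\]

\begin{lemma}\label{lemma cone}
Let $\kappa_k<\gamma<\kappa_{k+1}$. There are $\eps\in(0,\frac12]$ and $\delta>0$, depending only on $N$, $s$ and $\gamma$, such that if $d\leq\eps$ on $I\times\Sph$, then
\begin{equation}\label{cone}
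\frac{\diff}{\diff\tau}\Big(e^{2\gamma\tau}Q_k(\psi)\Big)\leq-\delta\,e^{2\gamma\tau}\|A\psi\|^2\qquad\text{on }I.
\end{equation}
\end{lemma}

We postpone the short proof to Section \ref{subsec cone} and first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
\textit{Step 1. Half of the rate, in integrated form.}
Take $k=1$ and $\gamma=\kappa/2$ in Lemma \ref{lemma cone}. By \eqref{h to 0}, we can fix a large $\tau_0$ such that $|h|\leq\eps/2$ for $\tau\geq\tau_0$. By \eqref{V to 1}, the lemma then applies to $\psi_\sigma=v-V_\sigma$ on $[\tau_0,\sigma]$ for all large $\sigma$. The matching condition \eqref{matching} gives $Q_1(\psi_\sigma(\sigma))\geq0$. Integrating \eqref{cone}, we therefore find
\[
\delta\int_{\tau_0}^\sigma e^{\kappa\tau}\|A\psi_\sigma(\tau)\|^2\diff\tau\leq e^{\kappa\tau_0}Q_1(\psi_\sigma(\tau_0))\leq e^{\kappa\tau_0}\|A\psi_\sigma(\tau_0)\|^2.
\]
For each fixed $\tau\geq\tau_0$, \eqref{V to 1} shows that $A\psi_\sigma(\tau)\to Av(\tau)-1=Ah(\tau)$ in $L^2(\Sph)$ as $\sigma\to\infty$. Thus the right side stays bounded, and Fatou's lemma yields
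\begin{equation}\label{half rate}
\int_{\tau_0}^\infty e^{\kappa\tau}\|Ah(\tau)\|^2\diff\tau<\infty.
\end{equation}

\textit{Step 2. The modes of degree at most two.}
Apply Lemma \ref{lemma difference} with $V\equiv1$, so that $\psi=h$ and $d=|h|$. By the Cauchy--Schwarz inequality, $\|R\|_{L^1(\Sph)}\leq2C_0\|Ah\|^2$. Each $P_\ell$ has a bounded integral kernel and hence maps $L^1(\Sph)$ boundedly into $L^2(\Sph)$. So \eqref{half rate} implies
\[
M:=\max_{\ell\leq2}\int_{\tau_0}^\infty e^{\kappa\tau}\|P_\ell R(\tau)\|\diff\tau<\infty.
\]
Projecting \eqref{difference} gives $\frac{\diff}{\diff\tau}(e^{\kappa_\ell\tau}P_\ell h)=e^{\kappa_\ell\tau}P_\ell R$. For $\ell=2$, we integrate from $\tau_0$ to $\tau$ and obtain
\[
e^{\kappa\tau}\|P_2h(\tau)\|\leq e^{\kappa\tau_0}\|P_2h(\tau_0)\|+M.
\]
For $\ell=0,1$ we have $\kappa_\ell\leq0$, so $e^{\kappa_\ell\tau}P_\ell h(\tau)\to0$ by \eqref{h to 0}. We integrate from $\tau$ to $\infty$ and obtain
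\[
\|P_\ell h(\tau)\|\leq\int_\tau^\infty e^{\kappa_\ell(r-\tau)}\|P_\ell R(r)\|\diff r\leq Me^{-\kappa\tau}.
\]
Altogether,
\begin{equation}\label{low modes}
\|P_\ell h(\tau)\|\lesssim e^{-\kappa\tau}\qquad\text{for }\ell=0,1,2.
\end{equation}

\textit{Step 3. The remaining modes.}
Now take $k=2$, any $\gamma\in(\kappa,\kappa_3)$ and $V\equiv1$ in Lemma \ref{lemma cone}. By \eqref{h to 0}, the lemma applies for large $\tau$, so $e^{2\gamma\tau}Q_2(h(\tau))$ is eventually nonincreasing. In particular, $Q_2(h(\tau))\leq Ce^{-2\gamma\tau}$ for some $C>0$ and all large $\tau$. Proposition \ref{prop sphere}(i) and \eqref{low modes} now give
\[
\|w(\tau)-U\|_\dhs^2=Q_2(h(\tau))+2\sum_{\ell\leq2}\mu_\ell\|P_\ell h(\tau)\|^2\lesssim e^{-2\kappa\tau}.
\]
In view of \eqref{eigenvalues}, this is \eqref{w bound}.

\textit{Step 4. Return to $u$.}
We have $u/U_{T_*,0,1}-1=F(h)$ with $F(h)=(1+h)^p-1$. Proposition \ref{prop sphere}(ii), applied to $F$ on $[-\frac12,\frac12]$ and to its inverse, shows that the left sides of \eqref{w bound} and \eqref{u bound} are comparable for large $\tau$. So are the right sides, because \eqref{rescaling} gives $e^{-\kappa\tau}=(1-t/T_*)^{\frac{p\kappa}{p-1}}$, and $\frac{p\kappa}{p-1}=\frac{N+2s}{N-2s+2}$. Hence \eqref{u bound} is equivalent to \eqref{w bound}.
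\end{proof}

\subsection{The proof of Lemma \ref{lemma cone}}\label{subsec cone}

\begin{proof}[Proof of Lemma \ref{lemma cone}]
The numbers $|\kappa_\ell-\gamma|/\mu_\ell$ are positive and tend to $1/p$, so their infimum $\delta$ is positive. The reflection $S=1-2\sum_{\ell\leq k}P_\ell$ is a self-adjoint isometry of $L^2(\Sph)$ which commutes with $A$, and $Q_k(\psi)=\langle SA\psi,\psi\rangle$. By the choice of $\gamma$, it acts on the range of $P_\ell$ as the sign of $\kappa_\ell-\gamma$. Moreover, $\|R\|\leq2C_0\eps\|A\psi\|$ by \eqref{difference}. Therefore
\begin{align*}
\frac12\frac{\diff}{\diff\tau}Q_k(\psi)+\gamma Q_k(\psi)
&=-\langle SA\psi,(K-\gamma)\psi\rangle+\langle SA\psi,R\rangle\\
&\leq-\sum_{\ell\geq0}\mu_\ell|\kappa_\ell-\gamma|\,\|P_\ell\psi\|^2+\|A\psi\|\,\|R\|\\
&\leq-(\delta-2C_0\eps)\|A\psi\|^2.
\end{align*}
With $\eps=\min\{\frac12,\frac{\delta}{4C_0}\}$, multiplication by $2e^{2\gamma\tau}$ gives \eqref{cone}.
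\end{proof}

\subsection{A comment on regularity}\label{subsec regularity}

The argument above only requires that $\partial_\tau v$ and $Av$ belong to $L^2_{\rm loc}((\tau_*,\infty);L^2(\Sph))$ for some $\tau_*$. In that class, $v$ is continuous with values in $H^s(\Sph)$ and $Q_k(\psi)$ is locally absolutely continuous. All computations then hold for almost every $\tau$, and in Step 1 one picks $\tau_0$ with $Av(\tau_0)\in L^2(\Sph)$.

For $s<1$ and every $N>2s$, including $N=1$, this much regularity follows from \eqref{h to 0} by the standard device of time averages. Choose $\tau_*$ such that $|h|\leq\frac12$ for $\tau>\tau_*$. The definition of solution in \cite{PQRV} includes $u^m\in L^2_{\rm loc}((0,\infty);\dhs)$. By Proposition \ref{prop sphere}(i) and density, $v$ lies in $L^2_{\rm loc}((\tau_*,\infty);H^s(\Sph))$ and solves \eqref{v equation} weakly. Write $f_\eta(\tau)=\frac1\eta\int_\tau^{\tau+\eta}f(r)\diff r$. Since $v\geq\frac12$, we have $\partial_\tau(v^p)_\eta\,\partial_\tau v_\eta\geq p2^{1-p}|\partial_\tau v_\eta|^2$. Average \eqref{v equation} and test it with $\zeta\,\partial_\tau v_\eta$, where $0\leq\zeta\in C_c^\infty((\tau_*,\infty))$. This gives
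\[
p2^{1-p}\int\zeta\|\partial_\tau v_\eta\|^2\diff\tau\leq\frac12\int\zeta'\langle v_\eta,Av_\eta\rangle\diff\tau+\int\zeta\|(v^p)_\eta\|\,\|\partial_\tau v_\eta\|\diff\tau.
\]
By Young's inequality, the left side stays bounded as $\eta\to0$. Hence $\partial_\tau v$ belongs to $L^2_{\rm loc}((\tau_*,\infty);L^2(\Sph))$, and by \eqref{v equation} so does $Av$.

\end{document}
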